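\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathscr{N}}

\title{The stabilization problem for bridge trisections of 2-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no fixed number of perturbations suffices to relate two minimal bridge trisections of a knotted surface. For every $b\geq 16$ with $b\equiv 1 \pmod 3$, we construct a ribbon 2-knot of bridge number $b$ with two $b$-bridge trisections such that any common perturbation has bridge number at least $2b-13$. The bound holds up to diffeomorphism. It comes from the Nielsen classes of the three sectors, which we distinguish after many stabilizations by a vector bundle over a sphere of representations of the knot group.
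\end{abstract}

\section{Introduction}

Any two Heegaard splittings of a closed orientable 3-manifold have a common stabilization, and any two bridge positions of a knot have a common perturbation \cite{Bi,Hay}. The stabilization problem asks how many of these moves are needed. For a long time it seemed possible that one move would always be enough for two splittings of equal complexity. This was disproved by Hass, Thompson and Thurston \cite{HTT}, Bachman \cite{Ba} and Johnson \cite{Jo}, and it is now known that the genus may have to roughly double. Johnson and Tomova \cite{JT} proved results of the same kind for bridge surfaces.

One dimension up, Meier and Zupan \cite{MZ1} showed that every smooth closed surface in $S^4$ has a bridge trisection. This cuts the surface into three trivial systems of disks, called patches. They also showed that any two bridge trisections of a surface are related by perturbations and deperturbations, and Hughes, Kim and Miller \cite{HKM} extended this to other 4-manifolds. The stabilization problem therefore makes sense for knotted surfaces. Joseph, Meier, Miller and Zupan \cite{JMMZ} found 2-knots with non-isotopic minimal bridge trisections, by adapting the Nielsen classes that Islambouli \cite{Is} attached to trisections of 4-manifolds. Their examples show that some perturbation can be necessary. To our knowledge, it has remained open whether one perturbation in each sector, or any fixed number of them, is always enough for two bridge trisections with the same parameters.

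We show that no fixed number is enough. As in dimension 3, the complexity may have to nearly double.

\begin{restatable*}{theorem}{mainTheorem}
\label{thm:main}
For every $k\geq 6$ there is a ribbon 2-knot of bridge number $b=3k-2$ with two $(b;k,k,k)$-bridge trisections $\T$ and $\T'$ having the following property. In any sequence of perturbations, deperturbations and diffeomorphisms leading from $\T$ to $\T'$, each of the three sectors contains at least $2k-5$ patches at some stage. In particular, any common perturbation of $\T$ and $\T'$ has bridge number at least $2b-13$.
\end{restatable*}

Any two generating $k$-tuples of a group become Nielsen equivalent when they are padded to length $2k$. The bound $2k-5$ is thus within five of the best that Nielsen classes could give. We do not prove an upper bound on the number of perturbations.

Generating tuples that stay inequivalent after many stabilizations were constructed by Evans \cite{Ev} and by Kapovich and Weidmann \cite{KW}. Our algebra is closest to recent work of Nicholson \cite{Ni} on the stabilization of 2-complexes and 4-manifolds. From that paper we take the device of encoding a stable trivialization of a vector bundle in two families of generators, each defined in terms of the other, and of recovering the bundle by Fox calculus. The use of Fox calculus to detect Nielsen classes goes back to Lustig and Moriah \cite{LM}.

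Three further points have to be dealt with here. First, all generators must be conjugate, so commutative coefficient rings give too little room. Second, the bound $2b-13$ allows only boundedly many auxiliary generators. We handle both points by storing all coefficients in four conjugate matrices of large size. Third, the two tuples must both be minimal, and must differ even after an automorphism of the group. For this we arrange that two entries of one tuple satisfy the braid relation. That relation imposes no condition on 3-colorings, but it makes one of the two entries redundant for our matrix coefficients.

The same groups give examples of every genus, and a lower bound for the calculus of band moves.

\begin{restatable*}{corollary}{genusCor}
\label{cor:genus}
For every $g\geq 0$ and $k\geq 6$ there is a connected orientable surface of genus $g$ in $S^4$ with two minimal bridge trisections, both of type $(3k-2+2g;k,k,k)$, which cannot be made diffeomorphic by fewer than $3k-15$ perturbations of each.
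\end{restatable*}

\begin{restatable*}{corollary}{bandCor}
\label{cor:band}
For every $k\geq 6$ there is a 2-knot with two banded unlink diagrams, each having the least possible numbers $k$, $2k-2$ and $k$ of minima, bands and maxima, such that every sequence of band moves between them contains a diagram with at least $2k-5$ minima.
\end{restatable*}

\section{Nielsen equivalence and Fox calculus}
\label{sec:algebra}

We first collect the algebra that we need.

\begin{definition}
Two generating tuples of a group $G$ are \textbf{Nielsen equivalent} if they are related by permuting entries, inverting entries, and replacing an entry $g_i$ by $g_ig_j$ with $j\neq i$. If $\mathbf t$ has length at most $N$, we write $\mathbf t[N]$ for the $N$-tuple obtained by appending copies of $1$.
\end{definition}

By a theorem of Nielsen, every generating $N$-tuple of a free group with basis $\mathbf z$ is Nielsen equivalent to $\mathbf z[N]$; see \cite[Chapter I.2]{LS}. In particular, an epimorphism from a finitely generated free group to $G$ determines a Nielsen class, that of the image of any basis.

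Let $R$ be a ring and let $\rho\colon G\to R^\times$ be a homomorphism. Let $I_G\subset \Z G$ be the augmentation ideal. Consider the left $R$-module
\[
M_\rho=R\otimes_{\Z G} I_G ,
\]
and put $dg=1\otimes(g-1)$. Then $d(gh)=dg+\rho(g)\,dh$, and consequently
\begin{equation}
\label{eq:conj}
d(ghg^{-1})=\bigl(1-\rho(ghg^{-1})\bigr)\,dg+\rho(g)\,dh .
\end{equation}
Given a presentation of $G$, the module $M_\rho$ has one generator $dz$ for each generator $z$, and one relation for each relation of $G$, obtained by applying $d$ to both sides \cite{Fo}.

\begin{definition}
A generating tuple $\mathbf t=(g_1,\dots,g_k)$ of $G$ gives an epimorphism $R^k\to M_\rho$ that sends the $i$-th basis vector to $dg_i$. We denote its kernel by $K_\rho(\mathbf t)$.
\end{definition}

\begin{lemma}
\label{lem:kernel}
The isomorphism type of $K_\rho(\mathbf t)$ depends only on the Nielsen class of $\mathbf t$. If $\mathbf t$ has length $k$, then $K_\rho(\mathbf t[N])\cong K_\rho(\mathbf t)\oplus R^{N-k}$.
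\end{lemma}

\begin{proof}
We have $d(g_ig_j)=dg_i+\rho(g_i)\,dg_j$ and $d(g_i^{-1})=-\rho(g_i)^{-1}dg_i$. Each Nielsen move therefore composes the epimorphism with an automorphism of $R^k$. The second claim holds because $d1=0$.
\end{proof}

The next lemma will let us recognize one of our two tuples after an unknown automorphism has been applied to it.

\begin{lemma}
\label{lem:braid}
Let $R$ be the ring of continuous functions from a compact space $Z$ to $M_n(\C)$. Suppose that $x,y\in G$ satisfy $xyx=yxy$. Suppose also that the eigenvalues of $\rho(x)$ all have modulus greater than $1$, or all have modulus less than $1$. Then $dy\in R\,dx$.
\end{lemma}

\begin{proof}
The element $w=(xy)^3$ commutes with $x$ and $y$. At a point of $Z$, let $W\subset\C^n$ be the subspace fixed by $\rho(w)$. It is invariant under $\rho(x)$ and $\rho(y)$, so
\[
1=\det(\rho(x)|_W)^3\det(\rho(y)|_W)^3 .
\]
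Since $y$ is conjugate to $x$, the hypothesis on eigenvalues forces $W=0$. Hence $\rho(w)-1$ is a unit of $R$, and so is $\rho(x)-1$.

For $g=x,y$, the equation $d(wg)=d(gw)$ reads $(\rho(w)-1)\,dg=(\rho(g)-1)\,dw$. Taking $g=x$ gives $dw\in R\,dx$, and taking $g=y$ gives $dy\in R\,dw$.
\end{proof}

\section{Bridge trisections}

All surfaces are smooth, closed and oriented, but not necessarily connected. For a surface $S\subset S^4$ we write $\pi(S)=\pi_1(S^4- S)$.

\subsection{The Nielsen classes of the sectors}

Let $S^4=X_1\cup X_2\cup X_3$ be the genus zero trisection. Each \textbf{sector} $X_i$ is a 4-ball. For $\{i,j,l\}=\{1,2,3\}$ the intersection $B_i=X_j\cap X_l$ is a 3-ball, and the three 3-balls have a common boundary sphere $\Sigma$.

\begin{definition}[\cite{MZ1}]
A \textbf{$(b;c_1,c_2,c_3)$-bridge trisection} $\T$ is a position of a surface $S$ in which each $S\cap B_i$ is a trivial tangle of $b$ arcs and each $S\cap X_i$ is a boundary parallel system of $c_i$ disks, called \textbf{patches}. The \textbf{bridge number} of $\T$ is $b$. The bridge number of $S$ is the least bridge number in its isotopy class, and a bridge trisection attaining it is \textbf{minimal}. A \textbf{diffeomorphism} of bridge trisections is a diffeomorphism of $S^4$ that carries one surface to the other and carries sectors to sectors, in any order.
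\end{definition}

Counting cells gives
\begin{equation}
\label{eq:euler}
b=c_1+c_2+c_3-\chi(S).
\end{equation}

The group $\pi_1(X_i- S)$ is free of rank $c_i$. The group $\pi_1(\Sigma- S)$ maps onto each $\pi_1(B_i- S)$ and each $\pi_1(X_i- S)$, and so onto $\pi(S)$ by van Kampen's theorem. It follows that $\pi_1(X_i- S)\to\pi(S)$ is onto. Following \cite{Is,JMMZ}, we write $\N_i(\T)$ for the Nielsen class of this epimorphism. Note also that $c_i\geq\operatorname{rank}\pi(S)$, so
\begin{equation}
\label{eq:rank}
b\geq 3\operatorname{rank}\pi(S)-\chi(S).
\end{equation}

\subsection{Perturbations}

We recall the move in the form given in \cite{MZ2,HKM}. Let $\Delta\subset X_1$ be an embedded triangle. One side is an arc across a patch, and this side is $\Delta\cap S$. The other two sides lie in $B_2$ and $B_3$, meet at a point of $\Sigma$, and make up $\Delta\cap\partial X_1$. Push $S$ across $\Delta$ and slightly beyond it. If the result is a bridge trisection, it is called a \textbf{perturbation} of $\T$ in the sector $X_1$. The patch has been cut in two, and the new parameters are $(b+1;c_1+1,c_2,c_3)$. Perturbations in the other sectors are defined in the same way, and the inverse move is a \textbf{deperturbation}.

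\begin{lemma}
\label{lem:perturb}
Let $\T^+$ be a perturbation of $\T$ in the sector $X_1$, and identify the two groups by the isotopy. Then $\N_1(\T^+)=\N_1(\T)[c_1+1]$, and $\N_i(\T^+)=\N_i(\T)$ for $i=2,3$.
\end{lemma}

\begin{proof}
We keep $S$ fixed and move the sectors instead. Let $V$ be a regular neighborhood of $\Delta$ in $X_1$. The new first sector $X_1^+$ is the closure of $X_1- V$. The pair $(V,V\cap S)$ is an unknotted ball pair, so $\pi_1(V- S)$ is generated by a meridian. The complement of $S$ in the frontier of $V$ is connected and contains such a meridian. By van Kampen's theorem, $\pi_1(X_1^+- S)\to\pi_1(X_1- S)$ is onto. Nielsen's theorem now gives the first claim.

Cut $\Delta$ along an arc from its vertex on $\Sigma$ to the middle of the opposite side. This divides $V$ into two halves, and each of the other two sectors gains one half. As a pair with $S$, that half is a collar on the 3-ball along which it is attached. Adding it does not change the homotopy type of the complement of $S$, which gives the second claim.
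\end{proof}

\begin{proposition}
\label{prop:sequence}
Suppose that bridge trisections $\T$ of $S$ and $\T'$ of $S'$ are related by a sequence of perturbations, deperturbations and diffeomorphisms. Follow the $i$-th sector of $\T$ along the sequence. Suppose that it ends as the $j$-th sector of $\T'$ and never contains more than $N$ patches. Then there is an isomorphism $\phi\colon\pi(S)\to\pi(S')$, taking meridians to meridians or their inverses, such that $\phi(\N_i(\T))[N]=\N_j(\T')[N]$.
\end{proposition}

\begin{proof}
For a single diffeomorphism this is immediate from the definition. For a single perturbation or deperturbation it is Lemma \ref{lem:perturb}. Compose the resulting isomorphisms.
\end{proof}

\section{Ribbon surfaces}
\label{sec:ribbon}

A \textbf{1-handle} on $S$ is an embedded copy $H$ of $[0,1]\times D^2$ which meets $S$ exactly in $\{0,1\}\times D^2$. Replacing these two disks by $[0,1]\times\partial D^2$ gives a surface $S_H$. We only use 1-handles compatible with the orientation of $S$. By a theorem of Boyle \cite{Boy}, such a handle is determined, up to an isotopy of $S^4$ preserving $S$, by the homotopy class of its core. Here the ends of the core may slide on $S$, and its interior must stay off $S$.

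Removing $H$ from $S^4- S$ does not change the fundamental group. The resulting map
\[
\pi(S)\cong\pi_1(S^4-(S\cup H))\longrightarrow\pi(S_H)
\]
is the quotient map that identifies the meridians at the two ends of the core.

A \textbf{Wirtinger presentation} $\mathcal P$ has generators $z_1,\dots,z_k$ and relations of the form $z_i=gz_jg^{-1}$. Take an unlink of $k$ spheres with meridians $z_1,\dots,z_k$. For each relation, attach a 1-handle from the $i$-th sphere to the $j$-th along an arc representing $g$. The result is the \textbf{ribbon surface} $S(\mathcal P)$, and its group is presented by $\mathcal P$. Regard each relation as an edge joining $z_i$ to $z_j$. If this graph is a tree, then $S(\mathcal P)$ is a 2-knot. The following fact is standard; compare \cite{Ma}.

\begin{lemma}
\label{lem:eliminate}
Suppose that $\mathcal P$ has a relation $z=gz'g^{-1}$, where $z'\neq z$ and $g$ does not involve $z$. Let $\mathcal P'$ be the Wirtinger presentation obtained by using this relation to eliminate $z$. Then $S(\mathcal P')$ is isotopic to $S(\mathcal P)$.
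\end{lemma}

\begin{proof}
The spheres of the unlink bound disjoint 3-balls. Attach the handle for the given relation first. Since $g$ does not involve $z$, we may assume that the handle misses the interior of the ball belonging to $z$. The union of this ball and the handle is a 3-ball meeting the other spheres in a single disk on its boundary. Pushing across it is an isotopy from the surgered surface to the unlink of the other $k-1$ spheres. The isotopy carries the remaining cores to arcs whose classes are obtained by substituting $gz'g^{-1}$ for $z$.
\end{proof}

Bridge trisections of ribbon surfaces, and their Nielsen classes, were studied in \cite{JMMZ}. We give a self-contained construction, adding one handle at a time, since we need to control all three sectors.

\begin{lemma}
\label{lem:tube}
Let $\T$ be a $(b;c_1,c_2,c_3)$-bridge trisection of $S$. Any 1-handle on $S$ can be isotoped to a handle $H$ for which $S_H$ is in $(b+2;c_1,c_2,c_3)$-bridge position, with Nielsen classes equal to the images of the $\N_i(\T)$ under $\pi(S)\to\pi(S_H)$.
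\end{lemma}

\begin{proof}
Let $P=S\cap\Sigma$. Choose a neighborhood $\Sigma\times D^2$ of $\Sigma$ in which $S$ is $P\times D^2$ and $B_i$ is $\Sigma\times r_i$, for three radii $r_1,r_2,r_3$ at equal angles. Let $B_i^\circ$ be the closure of $B_i-(\Sigma\times r_i)$. Fix a short arc $\delta\subset\Sigma- P$ with two interior points $p_1,p_2$.

We first construct the core $\gamma=\gamma_1\cup\gamma_3\cup\gamma_2$, with $\gamma_i\subset B_i$. Let $\gamma_3$ be a small arc in $\delta\times r_3$ from $(p_1,0)$ to $(p_2,0)$. For $i=1,2$, choose a complete set of bridge disks for the trivial tangle in $B_i^\circ$. Select a strand lying on the component of $S$ that contains the $i$-th end of the given handle. The arc $\gamma_i$ starts on this strand and crosses its bridge disk to $\partial B_i^\circ$. It then descends through $(\Sigma- P)\times r_i$ with strictly decreasing radius, and over the inner half of $r_i$ it stays at $p_i$. The projection to $\Sigma- P$ of the descending part of $\gamma_1$ may be any path with the given endpoints. Since $\pi_1(\Sigma- P)$ maps onto $\pi(S)$, we can make $\gamma$ homotopic to the given core.

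Next we thicken $\gamma$. Over $\frac12D^2$, let $H$ be the $\epsilon$-neighborhood of $\gamma$ in the 3-manifold $\delta\times\frac12D^2$. Along the rest of $\gamma_i$, let $H$ be the product of a narrow strip in $B_i$ with a short interval normal to $B_i$. We take the strip to lie in the bridge disk inside $B_i^\circ$, and to meet each level of $\Sigma\times r_i$ in one arc. After adding a half twist to one strip in $\Sigma\times r_i$ if necessary, $H$ is compatible with the orientation. By Boyle's theorem it is isotopic to the given handle.

Consider the tangles. The set $H\cap B_1$ consists of the strip along $\gamma_1$ and a small half disk at $p_2$. Inside $B_1^\circ$ the strip cuts one bridge disk in two, leaving a trivial tangle of $b+1$ strands. In $\Sigma\times r_1$ these strands continue as a braid. The half disk adds one small split arc. So $S_H\cap B_1$ is a trivial tangle of $b+2$ strands, and the same holds in $B_2$. In $B_3$ the old strands are unchanged, and the strip along $\gamma_3$ adds two nested trivial arcs split from them.

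Now consider the sectors. We have
\[
\gamma\cap X_1=\gamma_3\cup\gamma_2,\qquad \gamma\cap X_2=\gamma_1\cup\gamma_3,\qquad \gamma\cap X_3=\gamma_1\sqcup\gamma_2 .
\]
Every component of $\gamma\cap X_i$ is an arc in $\partial X_i$ with exactly one end on $S$. The corresponding component of $H\cap X_i$ is a half tube along this arc, rounded off at the free end. It is a 3-ball whose boundary consists of a half disk in $S$, a disk in $\partial X_i$, and a disk in $S_H$. Pushing across these balls is a proper isotopy from $S\cap X_i$ to $S_H\cap X_i$. Hence $S_H\cap X_i$ is a boundary parallel system of $c_i$ disks.

The same description shows that the inclusions of $X_i-(S\cup H)$ into $X_i- S$ and into $X_i- S_H$ are both homotopy equivalences. This gives the statement about Nielsen classes.
\end{proof}

\begin{proposition}
\label{prop:ribbon}
If $\mathcal P$ has $k$ generators and $l$ relations, then $S(\mathcal P)$ has a $(k+2l;k,k,k)$-bridge trisection whose three Nielsen classes are all represented by the generators of $\mathcal P$.
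\end{proposition}

\begin{proof}
The split union of $k$ one-bridge spheres is a $(k;k,k,k)$-bridge trisection of the unlink. The group of the unlink is free of rank $k$, so it has only one Nielsen class of generating $k$-tuples. Apply Lemma \ref{lem:tube} once for each relation.
\end{proof}

\section{A sphere of representations}
\label{sec:reps}

This section constructs the coefficients. We write $\varepsilon^j$ for the trivial complex vector bundle of rank $j$. The first lemma is classical.

\begin{lemma}
\label{lem:bundle}
For every odd prime $p$ there is a complex vector bundle $\eta$ of rank $2$ over $S^{2p+1}$ such that $\eta\oplus\varepsilon^{j-2}$ is trivial if and only if $j>p$.
\end{lemma}

\begin{proof}
There is a map $f\colon S^{2p}\to S^3=SU(2)$ such that the Steenrod operation $P^1\colon H^3(C_f;\F_p)\to H^{2p+1}(C_f;\F_p)$ of its mapping cone is nonzero \cite[Example 4L.6]{Hat}. Let $\eta$ be the bundle with clutching map $f$. For $j>p$ we have $\pi_{2p}(U(j))=0$ by Bott periodicity \cite{Bot}, so $\eta\oplus\varepsilon^{j-2}$ is trivial.

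Suppose that it is trivial for some $j\leq p$. Then $f$ is null-homotopic in $SU(p)$, so the inclusion $SU(2)\to SU(p)$ extends to a map $C_f\to SU(p)$. The ring $H^*(SU(p);\F_p)$ is generated in degrees $3,5,\dots,2p-1$, and its generator $u$ of degree $3$ pulls back to a generator of $H^3(C_f;\F_p)$. The class $P^1u$ has degree $2p+1$, so it is a sum of products of classes of positive degree. All such products vanish in $C_f$. This contradicts the choice of $f$.
\end{proof}

The second lemma says that four conjugate matrices can carry a number of parameters that is quadratic in their size.

\begin{lemma}
\label{lem:four}
Let $\Lambda$ be a commutative ring, generated by at most $h^2$ elements, in which $6$ is a unit. Let $n=4h+2$, and let $F_0$ be the free group on $x_0,x_1,x_2,x_3$. There is a homomorphism $\rho\colon F_0\to GL_n(\Lambda)$ such that:
\begin{enumerate}
\item $\rho(x_0)$ is diagonal, and its diagonal entries are $4$ and $2$;
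\item each $\rho(x_i)$ is conjugate to $\rho(x_0)$ in $\rho(F_0)$;
\item the induced ring homomorphism $\Z F_0\to M_n(\Lambda)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
We start in $M_{2h+1}(\Lambda)$. Let $C$ be the matrix of a cyclic permutation. Let $L$ be a matrix supported in rows $2,\dots,h+1$ and columns $h+2,\dots,2h+1$, whose entries include generators of $\Lambda$. Put $Q=e_{11}+L$. Then $Q^2=e_{11}$. The matrices $C$ and $e_{11}$ generate all matrix units, and with these we can extract the entries of $L$. So $C$ and $Q$ generate $M_{2h+1}(\Lambda)$ as a ring.

Using blocks of size $2h+1$, define
\[
D=\begin{pmatrix}4I&0\\0&2I\end{pmatrix},\quad
U_1=\begin{pmatrix}I&I\\0&I\end{pmatrix},\quad
U_2=\begin{pmatrix}I&0\\C&I\end{pmatrix},\quad
U_3=\begin{pmatrix}I&0\\Q&I\end{pmatrix}.
\]
Put $\rho(x_0)=D$ and $\rho(x_i)=U_iD$ for $i=1,2,3$. Then each $U_i$ lies in $\rho(F_0)$. We have $DU_1D^{-1}=U_1^2$, so $U_1^{-1}DU_1=U_1D$. For $i=2,3$ we have $DU_i^2D^{-1}=U_i$, so $U_i^2DU_i^{-2}=U_iD$. This proves (2).

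The products $(U_1-1)(U_2-1)$ and $(U_1-1)(U_3-1)$ have $C$ and $Q$ in the upper left block and zeros elsewhere. The image of $\Z F_0$ therefore contains every matrix supported in that block. Multiplying on the left by $U_2-1$ and on the right by $U_1-1$ gives the other three blocks. This proves (3).
\end{proof}

We combine the two lemmas. The point is that the dimension of the sphere will grow only linearly with $n$.

\begin{proposition}
\label{prop:coeffs}
For every $m\geq1$ there are a sphere $Z$, a subring $\Lambda\subset C(Z,\C)$ containing $1/6$, a homomorphism $\rho\colon F_0\to GL_n(\Lambda)$ as in Lemma \ref{lem:four}, and matrices $A$ and $B$ over $\Lambda$ of sizes $nm\times n(m+1)$ and $n(m+1)\times nm$, with the following properties. We have $AB=I$, and for the rank $n$ bundle
\[
E=\{(z,v)\in Z\times\C^{n(m+1)} : vB(z)=0\}
\]
the sum $E\oplus\varepsilon^{n(m-1)}$ is nontrivial.
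\end{proposition}

\begin{proof}
For every sufficiently large prime $p$ there is an integer $n=4h+2$ with
\[
nm\leq p<n(m+1)\qquad\text{and}\qquad h^2\geq 2p+5 .
\]
Indeed, the interval $(p/(m+1),\,p/m]$ has length greater than $4$ for large $p$, and $h$ then grows linearly with $p$. Fix such $p$ and $n$. Let $Z=S^{2p+1}$ and $E_0=\eta\oplus\varepsilon^{n-2}$. By Lemma \ref{lem:bundle}, $E_0\oplus\varepsilon^{n(m-1)}$ is nontrivial, while $E_0\oplus\varepsilon^{nm}\cong\varepsilon^{n(m+1)}$. The inclusion of the summand $\varepsilon^{nm}$ and the projection onto it are given, on row vectors, by continuous matrices $A_0$ and $B_0$. They satisfy $A_0B_0=I$, and $B_0$ has kernel $E_0$.

Let $\Lambda_0\subset C(Z,\C)$ be the ring generated by $1/6$, $\sqrt{-1}$ and the $2p+2$ real coordinate functions. It is dense by the Stone--Weierstrass theorem. Choose matrices $A_1$ and $B$ over $\Lambda_0$ so close to $A_0$ and $B_0$ that $A_1B$ is everywhere invertible, and that all matrices on the segment from $B_0$ to $B$ have full rank. Then the kernel $E$ of $B$ is isomorphic to $E_0$.

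Put $\Lambda=\Lambda_0[\det(A_1B)^{-1}]$ and $A=(A_1B)^{-1}A_1$. The ring $\Lambda$ is generated by $2p+5$ elements, so Lemma \ref{lem:four} applies to it.
\end{proof}

\section{Proof of the main theorem}

Fix $k\geq6$, put $m=k-5$, and take the data of Proposition \ref{prop:coeffs}. Let $F$ be the free group on
\[
x=x_0,\ x_1,\ x_2,\ x_3,\qquad a_0,\dots,a_m,\qquad c_0,\dots,c_m .
\]
We use two systems of coefficients. One will distinguish the two bridge trisections, and the other will show that they are minimal. Extend $\rho$ to $F$ by sending every $a_i$ and every $c_j$ to $\rho(x)$. Let $\sigma\colon F\to\F_3^\times$ send every generator to $-1$. Put
\[
\widehat R=M_n(\Lambda)\times\F_3,\qquad \widehat\rho=(\rho,\sigma)\colon F\to\widehat R^\times .
\]
Since $3$ is a unit in the first factor and zero in the second, $\Z F_0\to\widehat R$ is onto. Each element $\theta_i=1-\widehat\rho(x_i)$ is a unit of $\widehat R$.

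Divide $A$ and $B$ into $n\times n$ blocks $A_{ij}$ and $B_{ji}$, indexed by $1\leq i\leq m$ and $0\leq j\leq m$. Define elements of $\widehat R$ by $\widehat A_{ij}=(A_{ij},\delta_{ij})$ and $\widehat B_{ji}=(B_{ji},\delta_{ij})$.

We now write down words with prescribed derivatives, as in \cite[Lemma 4.1]{Ni}. For the moment $d$ takes values in the free $\widehat R$-module associated with $F$. Let $g\in\ker\widehat\rho$ and $\lambda\in\widehat R$. Write $\lambda=\sum n_s\,\widehat\rho(f_s)$ with $n_s\in\Z$ and $f_s\in F_0$, and put
\[
g^{\langle\lambda\rangle}=\prod_s f_s\,g^{n_s}f_s^{-1}.
\]
This word lies in $\ker\widehat\rho$. Since $d$ is additive on that kernel, \eqref{eq:conj} gives $d(g^{\langle\lambda\rangle})=\lambda\,dg$.

For $i=1,2,3$, choose $g_i\in F_0$ such that $y_i=g_ixg_i^{-1}$ satisfies $\widehat\rho(y_i)=\widehat\rho(x_i)$. Define
\[
u_i=(x_iy_i^{-1})^{\langle\theta_i^{-1}\rangle}g_i,\qquad
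v_j=\prod_{i=1}^m(a_ix^{-1})^{\langle\theta_0^{-1}\widehat B_{ji}\rangle},\qquad
w_i=\prod_{j=0}^m(c_jx^{-1})^{\langle\theta_0^{-1}\widehat A_{ij}\rangle}.
\]
Let $\tilde v_0$ be obtained from $v_0$ by replacing each $a_i$ with $w_ixw_i^{-1}$, and put $e=\tilde v_0^{-1}c_0\tilde v_0$. Let $\mathcal P$ be the Wirtinger presentation on the generators of $F$ with relations
\begin{align}
x_i&=u_i\,x\,u_i^{-1} &&(1\leq i\leq3),\tag{R1}\\
c_0&=v_0\,a_0\,v_0^{-1},\qquad c_j=v_j\,x\,v_j^{-1} &&(1\leq j\leq m),\tag{R2}\\
a_i&=w_i\,x\,w_i^{-1} &&(1\leq i\leq m),\tag{R3}\\
a_0&=(xe)\,x\,(xe)^{-1}.\tag{R4}
\end{align}
Its graph is a tree, so $S(\mathcal P)$ is a ribbon 2-knot. Let $G$ be its group.

The relations (R2) and (R3) imply $e=a_0$. In their presence, (R4) is therefore equivalent to the braid relation
\begin{equation}
a_0\,x\,a_0=x\,a_0\,x .\tag{R4$'$}
\end{equation}
The homomorphism $\widehat\rho$ respects all the relations, so $\rho$ and $\sigma$ descend to $G$.

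The right-hand sides of (R2) contain no $c_j$, and those of (R3) and (R4) contain no $a_i$. We can thus eliminate either family. This gives Wirtinger presentations $\mathcal P_{\mathbf a}$ and $\mathcal P_{\mathbf c}$ of $G$, each with $k-1$ relations, on the generating $k$-tuples
\[
\mathbf a=(x_0,\dots,x_3,a_0,\dots,a_m),\qquad \mathbf c=(x_0,\dots,x_3,c_0,\dots,c_m).
\]
From now on we regard $\rho$ as taking values in $R=C(Z,M_n(\C))$.

\begin{lemma}
\label{lem:modules}
The group $G$ has rank $k$. Moreover, $M_\rho\cong R^{k-1}$ and
\[
K_\rho(\mathbf c)\cong\{\lambda\in R^{m+1}:\lambda B=0\}.
\]
\end{lemma}

\begin{proof}
Put $\bar a_i=da_i-dx=d(a_ix^{-1})$ and $\bar c_j=dc_j-dx=d(c_jx^{-1})$. By \eqref{eq:conj},
\[
d(u_ixu_i^{-1})=\theta_i\theta_i^{-1}(dx_i-dy_i)+dy_i=dx_i ,
\]
so (R1) imposes no relation on $M_{\widehat\rho}$. Applying $d$ to (R2), (R3) and (R4$'$) shows that $M_{\widehat\rho}$ is generated by $dx_0,\dots,dx_3$, the $\bar a_i$ and the $\bar c_j$, subject only to
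\begin{equation}
\label{eq:module}
\bar c_j=\delta_{j0}\,\bar a_0+\sum_{i=1}^m\widehat B_{ji}\,\bar a_i,\qquad
\bar a_i=\sum_{j=0}^m\widehat A_{ij}\,\bar c_j,\qquad
\bigl(1-\widehat\rho(x)+\widehat\rho(x)^2\bigr)\bar a_0=0,
\end{equation}
for $0\leq j\leq m$ and $1\leq i\leq m$.

Over $\F_3$ the last relation is trivial, and the others say only that $\bar c_j=\bar a_j$ for all $j$. So $M_\sigma$ has dimension $m+5=k$. Any generating tuple of $G$ gives a spanning set of $M_\sigma$, so $G$ has rank $k$.

Over $R$ the coefficient in the last relation is diagonal with entries $13$ and $3$, so that relation says $\bar a_0=0$. Since $AB=I$, the second family in \eqref{eq:module} then follows from the first. Hence $M_\rho$ is free on $dx_0,\dots,dx_3,\bar a_1,\dots,\bar a_m$. After an elementary change of basis, the epimorphism defined by $\mathbf c$ sends the basis of $R^k$ to $dx_0,\dots,dx_3$ and the elements $\bar c_j=\sum_iB_{ji}\bar a_i$. Its kernel is as stated.
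\end{proof}

\begin{proposition}
\label{prop:far}
Let $\phi$ be an automorphism of $G$ such that $\phi(x)$ is conjugate to $x^{\pm1}$. Then $\phi(\mathbf a)[2k-6]$ and $\mathbf c[2k-6]$ are not Nielsen equivalent.
\end{proposition}

\begin{proof}
The elements $\phi(x)$ and $\phi(a_0)$ satisfy the braid relation. The eigenvalues of $\rho(\phi(x))$ are $2$ and $4$, or else $1/2$ and $1/4$. By Lemma \ref{lem:braid}, $d\phi(a_0)\in R\,d\phi(x)$. The $k-1$ entries of $\phi(\mathbf a)$ other than $\phi(a_0)$ therefore already give an epimorphism $R^{k-1}\to M_\rho\cong R^{k-1}$. This is a square matrix of complex functions with a one-sided inverse, so it is an isomorphism. It follows that $K_\rho(\phi(\mathbf a))\cong R$.

Suppose that the two padded tuples are Nielsen equivalent. Since $2k-6=k+(m-1)$, Lemma \ref{lem:kernel} gives
\[
K_\rho(\mathbf c)\oplus R^{m-1}\cong R^m .
\]
Multiply both sides on the left by the matrix unit $e_{11}\in R$ to obtain an isomorphism of modules over $C(Z,\C)$. Now $e_{11}R$ is the module of sections of $\varepsilon^n$. By Lemma \ref{lem:modules}, $e_{11}K_\rho(\mathbf c)$ is the module of sections of $E$. By Swan's theorem \cite{Sw}, $E\oplus\varepsilon^{n(m-1)}$ is trivial. This contradicts Proposition \ref{prop:coeffs}.
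\end{proof}

It remains to assemble the pieces.

\mainTheorem

\begin{proof}
By Lemma \ref{lem:eliminate}, both $S(\mathcal P_{\mathbf a})$ and $S(\mathcal P_{\mathbf c})$ are isotopic to the ribbon 2-knot $S(\mathcal P)$. Proposition \ref{prop:ribbon} gives $(3k-2;k,k,k)$-bridge trisections $\T$ and $\T'$ of this knot. Under identifications of the knot groups with $G$ in which $x$ is a meridian, every $\N_i(\T)$ is the class of $\mathbf a$ and every $\N_i(\T')$ is the class of $\mathbf c$. Since $G$ has rank $k$, inequality \eqref{eq:rank} shows that the knot has bridge number $3k-2$.

Suppose that, in some sequence of moves from $\T$ to $\T'$, one sector never contains more than $2k-6$ patches. By Proposition \ref{prop:sequence} there is an automorphism $\phi$ of $G$, with $\phi(x)$ conjugate to $x^{\pm1}$, such that $\phi(\mathbf a)[2k-6]$ is Nielsen equivalent to $\mathbf c[2k-6]$. This contradicts Proposition \ref{prop:far}.

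Finally, a perturbation never decreases the number of patches in a sector. So if a perturbation of $\T$ is diffeomorphic to a perturbation of $\T'$, it has at least $2k-5$ patches in every sector. By \eqref{eq:euler} its bridge number is at least $3(2k-5)-2=2b-13$.
\end{proof}

\section{Two consequences}

\subsection{Surfaces of higher genus}

Adding trivial handles changes neither the group nor the Nielsen classes, so the obstruction survives.

\genusCor

\begin{proof}
Add $g$ copies of the relation $x=x$ to each of $\mathcal P$, $\mathcal P_{\mathbf a}$ and $\mathcal P_{\mathbf c}$. By Lemma \ref{lem:eliminate} the three ribbon surfaces are isotopic. They are connected, have genus $g$, and have group $G$. Proposition \ref{prop:ribbon} gives two $(3k-2+2g;k,k,k)$-bridge trisections with Nielsen classes $\mathbf a$ and $\mathbf c$, and these are minimal by \eqref{eq:rank}. By Propositions \ref{prop:sequence} and \ref{prop:far}, at least $k-5$ perturbations are needed in each of the three sectors.
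\end{proof}

\subsection{Banded unlink diagrams}

A banded unlink diagram $(L,v)$ describes a surface by an unlink $L\subset S^3$, which bounds the minima, and bands $v$, which are the saddles. The link obtained by resolving the bands is an unlink that bounds the maxima. Two diagrams describe isotopic surfaces exactly when they are related by isotopy and \textbf{band moves}: band slides, band swims, and cup and cap moves and their inverses \cite{Swe,KK}.

\bandCor

\begin{proof}
A diagram $(L,v)$ of a surface $S$ gives an epimorphism from the free group $\pi_1(S^3- L)$ to $\pi(S)$, and hence a Nielsen class. Isotopies, slides, swims and cap moves are realized by isotopies that preserve the 4-ball containing the minima, so they preserve this class. A cup move adds a split component to $L$, together with a band joining it to the rest. It keeps the old generators and appends one more. As the old ones already generate, Nielsen moves make the new entry trivial. The analogue of Proposition \ref{prop:sequence} therefore holds for sequences of diagrams with at most $N$ minima.

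By \cite[Section 3]{MZ1}, a $(b;c_1,c_2,c_3)$-bridge trisection gives a diagram with $c_1$ minima, $b-c_2$ bands and $c_3$ maxima, in which the 4-ball containing the minima is the first sector. Apply this to $\T$ and $\T'$ from Theorem \ref{thm:main}. The two diagrams have $k$ minima, $2k-2$ bands and $k$ maxima. No diagram of this knot has fewer, since $G$ has rank $k$ and $\chi=2$. Their Nielsen classes are those of $\mathbf a$ and $\mathbf c$, so Proposition \ref{prop:far} completes the proof.
\end{proof}

\end{document}
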